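\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gnorm}[1]{\lVert#1\rVert_{\gamma_2}}
\newcommand{\mnorm}[1]{\lVert#1\rVert_{\rm m}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\ex}{\mathop{\mathbf E}\nolimits}
\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}

\title{A nearly exponential bound for idempotent Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
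We prove that an idempotent Schur multiplier of norm at most $\gamma$, where
$\gamma\ge2$, is a signed sum of $2^{O(\gamma\log\gamma)}$ contractive
idempotents. The best previous bound, due to Beke, Goh, Hatami, Jaffe, and
Naylor and to Carenini, was $2^{O(\gamma^4)}$.

The bound holds for all integer matrices of factorization norm at most $\gamma$,
and for idempotent Schur multipliers over measure spaces. The proof is an
induction that uses only integer matrices and lowers the norm, rather than its
square, by a constant at each step.
\end{abstract}

\section{Introduction}

By the theorems of Cohen~\cite{Coh} and Host~\cite{Host}, an idempotent in the
Fourier--Stieltjes algebra of a locally compact group is an integer combination
of indicators of open cosets. Green and Sanders~\cite{GS} began the study of how
the length of such a combination depends on the norm. This paper concerns the
same quantitative question for Schur multipliers.

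Let $A$ be a matrix whose rows and columns are indexed by countable (possibly
finite) sets $X$ and $Y$. Its \emph{Schur multiplier norm} $\mnorm A$ is the norm
of the map $T\mapsto A\circ T$ on bounded operators $\ell_2(Y)\to\ell_2(X)$,
where $\circ$ is the entrywise product. The \emph{idempotent Schur multipliers}
are the boolean matrices with $\mnorm A<\infty$, and the \emph{contractive} ones
are those with $\mnorm A\le1$. Answering a question of Katavolos and
Paulsen~\cite{KP}, Beke, Goh, Hatami, Jaffe, and Naylor~\cite{BGHJN} showed that
an idempotent of norm at most $\gamma$ is a signed sum of $2^{O(\gamma^4)}$
contractive idempotents. We make the exponent linear in $\gamma$, up to a
logarithm.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\gamma\ge2$
and $A$ is an idempotent Schur multiplier with $\mnorm A\le\gamma$, then
\[ A=\sum_{i=1}^L\sigma_iB_i\qquad\text{with}\qquad L\le 2^{C\gamma\log\gamma},\]
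for some contractive idempotent Schur multipliers $B_i$ and signs
$\sigma_i\in\{-1,1\}$.
\end{theorem}

The theorem extends to integer matrices (Theorem~\ref{thm:general}) and to
measure spaces (Theorem~\ref{thm:measurable}). We do not know whether the bound
is close to optimal, and we know of no superpolynomial lower bound. Our
decomposition does not respect the symmetries of $A$, so it gives no new bound on
the number of cosets in the Cohen--Host theorem.

\paragraph{Previous progress.}
Hambardzumyan, Hatami, and Hatami~\cite{HHH} connected the question of Katavolos
and Paulsen with communication complexity. Balla, Hambardzumyan, and
Tomon~\cite{BHT} found monochromatic submatrices of constant density in boolean
matrices of bounded norm, and Goh and Hatami~\cite{GH} obtained
$L\le2^{O(\gamma^7)}\log^2n$ for $n\times n$ matrices. The first version
of~\cite{BGHJN} removed the dependence on $n$, with $L\le2^{O(\gamma^6)}$.
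Carenini~\cite{Car} lowered this to $2^{O(\gamma^4)}$, in a form that also covers
groups, and the revised version of~\cite{BGHJN} has the same bound. We are not
aware of any later improvement.

\paragraph{Blocky matrices and block complexity.}
A \emph{rectangle} is a set $X'\times Y'$ with $X'\subseteq X$ and
$Y'\subseteq Y$. A boolean matrix is \emph{blocky} if its support is a union of
rectangles with pairwise disjoint row sets and pairwise disjoint column sets. By
a theorem of Livshits~\cite{Liv}, these are precisely the contractive
idempotents. As in~\cite{GH,BGHJN}, we write $\block(A)$ for the least number of
terms in a representation of $A$ as a signed sum of blocky matrices. This
quantity is subadditive and does not increase on passing to a submatrix. It is
unchanged by duplicating rows or columns, and by adding zero rows or columns.

\paragraph{Where the saving comes from.}
The induction in~\cite{BGHJN} lowers $\gamma^2$ by a constant at each step, and
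each step triples the distance of the entries from the integers. It therefore
needs precision $\epsilon=2^{-\Theta(\gamma^2)}$, and working at this precision
costs $\epsilon^{-O(\gamma^2)}$ blocky matrices. We keep all entries exactly
integral. We also treat rows and columns together, making progress on whichever
side permits it. This lowers $\gamma$ by $1/16$ at the cost of a factor
$\gamma^{O(1)}$ in the block complexity.

\paragraph{A note on notation.}
All implied constants are absolute, and $\log$ is to base $2$. Vectors carry the
Euclidean norm, and $A_R$ is the restriction of $A$ to a rectangle $R$. For
symmetric operators, $S\preceq T$ means that $T-S$ is positive semidefinite.

\paragraph{Statement regarding artificial intelligence.}
The arguments and text of this paper were produced by a large language model.

\section{The key lemmas}

This section states the three lemmas behind Theorem~\ref{thm:main}. The
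\emph{factorization norm} $\gnorm A$ is the least value of
$\sup_x\norm{u_x}\cdot\sup_y\norm{v_y}$ over all representations
$A(x,y)=\ip{u_x}{v_y}$ by vectors in a Hilbert space. Grothendieck's identity
states that $\mnorm A=\gnorm A$; see~\cite[Theorem~5.1]{Pis}. For real $A$ the
vectors may be taken real, and for finite $A$ they may be taken
finite-dimensional. The norm bounds every entry, does not increase on passing to
a submatrix, and satisfies $\gnorm{A\circ B}\le\gnorm A\gnorm B$.

The \emph{graph} of $A$ is the bipartite graph on $X\sqcup Y$ in which $x$ and
$y$ are adjacent when $A(x,y)\ne0$. Degrees, distances, and neighbourhoods
$N(\cdot)$ refer to this graph. We call $A$ \emph{$n$-local} if every ball of
radius $4$ has at most $n$ vertices. Submatrices of $n$-local matrices are
$n$-local, and so is every matrix with $|X|+|Y|\le n$.

The first lemma reduces the problem to bounded degree. Its degree bound is poor,
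but only the logarithm of that bound enters the later estimates.

\begin{lemma}[Sparsification]\label{lem:sparse}
Let $\gamma\ge1$ and let $A$ be a finite integer matrix with
$\gnorm A\le\gamma$. Then $A$ is a sum of at most $256\gamma^8$ integer matrices
$A_i$ such that $\gnorm{A_i}\le\gamma$ and, once duplicate rows and columns are
deleted, $A_i$ has maximum degree at most $2^{O(\gamma^{12})}$.
\end{lemma}

The second lemma lowers the norm, up to an error of low rank.

\begin{lemma}[Norm reduction]\label{lem:reduce}
Let $\gamma\ge1$, let $n\ge2$ be an integer, and let $A$ be a finite $n$-local
integer matrix with $\gnorm A\le\gamma$. The support of $A$ can be covered by
pairwise disjoint rectangles so that every row and every column meets
$O(\gamma^{13}\log^2n)$ of them, and each rectangle $R$ satisfies either
\begin{itemize}
\item[i)] $\gnorm{A_R}\le\gamma-1/16$; or
\item[ii)] $R$ has at most $n$ rows and columns in total, and $A_R=B+E$ for real
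matrices with $\rank B=O(\gamma^{12})$ and $\gnorm E\le\gamma-1/8$.
\end{itemize}
\end{lemma}

The third lemma makes the low-rank part integral.

\begin{lemma}[Rounding]\label{lem:round}
Let $\gamma,r\ge1$ and $n\ge2$. Let $A\in\ZZ^{X\times Y}$ satisfy
$|X|,|Y|\le n$ and $\gnorm A\le\gamma$. Suppose that $A=B+E$ for real matrices
with $\rank B\le r$ and $\gnorm E\le\beta\le\gamma$. Then $X\times Y$ can be
partitioned into at most $5\log^3n$ rectangles $R$, each carrying an integer
matrix $H$ with
\begin{equation}\label{eq:good}
\rank H\le2^{O(\gamma)}r\qquad\text{and}\qquad\gnorm{A_R-H}\le\beta+1/16.
\end{equation}
\end{lemma}

We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}, and prove the three
lemmas in Sections~\ref{sec:sparse}--\ref{sec:round}.

\section{Proof of the main theorem}\label{sec:main}

We need two elementary bounds on block complexity.

\begin{lemma}\label{lem:glue}
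Suppose that the support of $A$ is covered by pairwise disjoint rectangles $R$
with $\block(A_R)\le L$, and that every row and column meets at most $w$ of them.
Then $\block(A)\le2w^2L$.
\end{lemma}

\begin{proof}
For each row and each column, give the rectangles meeting it distinct numbers in
$\{1,\dots,w\}$. Let $R^{jk}\subseteq R$ be formed by the rows that give $R$ the
number $j$ and the columns that give it the number $k$. For fixed $j,k$, no two
of the rectangles $R^{jk}$ share a row or a column. On each of them, write $A$ as
a sum of $L$ blocky matrices minus a sum of $L$ blocky matrices, allowing zero
terms. Corresponding terms on different rectangles add up to a blocky matrix. So
the part of $A$ supported on $\bigcup_RR^{jk}$ has block complexity at most $2L$.
Now sum over $j$ and $k$.
\end{proof}

The next bound is the subset-sum argument of Hambardzumyan, Lovett, and
Shirley~\cite{HLS}, applied to integer matrices.

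\begin{lemma}\label{lem:lowrank}
Let $k,h\ge1$. An integer matrix $H$ of rank at most $k$ with entries in $[-h,h]$
satisfies $\block(H)=O(kh\log(2kh))$.
\end{lemma}

\begin{proof}
Take a maximal set of columns with distinct subset sums, say of size $m$. Vectors
in the column space are determined by a fixed set of at most $k$ coordinates.
Hence $2^m\le(2mh+1)^k$, so $m=O(k\log(2kh))$. By maximality, every column is a
combination of the chosen ones with coefficients in $\{-1,0,1\}$. Thus $H$ is a
sum of $m$ matrices $f(x)g(y)$, where $f$ and $g$ are integer-valued, $|f|\le h$,
and $|g|\le1$. Each of these is a signed sum of at most $4h$ indicators of
rectangles.
\end{proof}

Theorem~\ref{thm:main} is the boolean case of the following statement.

\begin{theorem}\label{thm:general}
If $\gamma\ge2$ and $A\in\ZZ^{X\times Y}$ satisfies $\gnorm A\le\gamma$, then
$\block(A)\le\gamma^{O(\gamma)}$.
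\end{theorem}

\begin{proof}
For any $\gamma\ge0$, let $F(\gamma,n)$ be the supremum of $\block(A)$ over
finite $n$-local integer matrices with $\gnorm A\le\gamma$. Then $F(\gamma,n)=0$
for $\gamma<1$. For $\gamma\ge1$, apply Lemma~\ref{lem:reduce} to such a matrix.

On a rectangle of type (i), the block complexity is at most $F(\gamma-1/16,n)$.
Lemma~\ref{lem:round} divides a rectangle of type (ii) into at most $5\log^3n$
parts. On each part $A=A'+H$, where $A'$ and $H$ are integer matrices,
$\gnorm{A'}\le\gamma-1/16$, and $\rank H\le2^{O(\gamma)}$. The matrix $A'$ is
$n$-local because it has at most $n$ rows and columns in total. The entries of
$H$ are bounded by $2\gamma$, so $\block(H)\le2^{O(\gamma)}$ by
Lemma~\ref{lem:lowrank}. Lemma~\ref{lem:glue} now gives
\[ F(\gamma,n)\le O(\gamma^{26}\log^7n)\cdot
   \bigl(F(\gamma-1/16,n)+2^{O(\gamma)}\bigr).\]
After at most $16\gamma$ iterations we obtain
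\begin{equation}\label{eq:local}
F(\gamma,n)\le(2\gamma\log n)^{O(\gamma)}.
\end{equation}

A matrix of maximum degree at most $D$, where $D\ge1$, is $5D^4$-local. So
Lemma~\ref{lem:sparse} shows that every finite integer matrix with
$\gnorm A\le\gamma$ has $\block(A)\le256\gamma^8F(\gamma,n)$ for some $n$ with
$\log n=O(\gamma^{12})$. By~\eqref{eq:local} this is $\gamma^{O(\gamma)}$.

The infinite case follows by compactness, as in~\cite{HHH}. Exhaust $X\times Y$
by an increasing sequence of finite rectangles, and decompose $A$ on each with
the same number of terms. Along a subsequence, the signs are constant and each
term converges entrywise. The limits are blocky, because a boolean matrix is
blocky exactly when none of its $2\times2$ submatrices has precisely three ones.
\end{proof}

\section{Proof of the sparsification lemma}\label{sec:sparse}

We follow the scheme of~\cite[Lemma~2.1]{BGHJN}, which goes back to~\cite{GS}: a
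column is split into an average of columns and a remainder. The new point is that
all the averages can be made integral by one correction of small factorization
norm. (For Boolean groups, a norm bound for rounding is proved by other means
in~\cite[Theorem~2.2]{OSW}.) Throughout this section,
\[ \delta=\frac1{100\gamma^2},\qquad t=\frac{100}{\delta^2},\qquad
   \tau=t^2\gamma^2,\qquad K=4e^{4\tau\gamma^2}=2^{O(\gamma^{12})}.\]

The next claim takes the place of~\cite[Proposition~5.3]{BGHJN}. Its passage from
an entropy inequality to a subgaussian bound is the duality of Bobkov and
G\"otze~\cite{BG}.

\begin{claim}\label{cl:gibbs}
Let $V$ be a finite set of at least $K/2$ vectors of length at most $\gamma$.
There is a probability measure $\mu$ on $V$, with mean $a$, such that
$\mu(v)\le1/2$ for all $v$ and
\[ \sum_{j\ge1}\frac{(2\pi)^j}{j!}\,
   \bigl\lVert\ex_{v\sim\mu}(v-a)^{\otimes j}\bigr\rVert\le\pi\delta.\]
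\end{claim}

\begin{proof}
Write $a_\nu$ for the mean of a probability measure $\nu$ on $V$, and write
$\Ent$ and $\KL$ for entropy and relative entropy in natural logarithms. Let
$\mu$ maximize $\Ent(\nu)+\tau\norm{a_\nu}^2$. Put $a=a_\mu$, and let
$g(v)=e^{2\tau\ip av}/Z$, where $Z$ makes $g$ a probability measure. For every
$\nu$,
\[ \Ent(\nu)+\tau\norm{a_\nu}^2
   =\ln Z-\tau\norm a^2+\tau\norm{a_\nu-a}^2-\KL(\nu\|g).\]
Maximality therefore gives $\tau\norm{a_\nu-a}^2\le\KL(\nu\|g)-\KL(\mu\|g)$.
Taking $\nu=g$ shows that $\mu=g$, so $\mu(v)\le e^{4\tau\gamma^2}/|V|\le1/2$.
Taking $\nu$ proportional to $\mu(v)e^{\ip wv}$ shows that, for every vector $w$,
\[ \ln\ex_{v\sim\mu}e^{\ip w{v-a}}=\ip w{a_\nu-a}-\KL(\nu\|\mu)
   \le\frac{\norm w^2}{4\tau}.\]

Let $b,b'$ be independent copies of $v-a$. Since $\norm{b'}\le2\gamma$, the
choices $w=\pm tb'$ give $\ex e^{t|\ip b{b'}|}\le2e\le6$. Hence
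\[ \norm{\ex b^{\otimes j}}^2=\ex\ip b{b'}^j\le6\,j!\,t^{-j}.\]
As $2\pi/\sqrt t=\pi\delta/5\le1/2$, the sum in the claim is at most
$\sqrt6\sum_{j\ge1}(\pi\delta/5)^j\le\pi\delta$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $X$ be finite and let $\mathcal C$ be a finite set of nonzero vectors in
$\ZZ^X$. Suppose that $f(x)=\ip{u_x}{v_f}$ for $f\in\mathcal C$, where
$\norm{u_x}\le1$ and $\norm{v_f}^2\le m\le\gamma^2$. Then there is
$\mathcal C_0\subseteq\mathcal C$, with at most $K$ members nonzero at any given
$x$, such that each $f\in\mathcal C\setminus\mathcal C_0$ splits as $f=f'+f''$
with $f',f''\in\ZZ^X$. Moreover, $f'(x)=\ip{\tilde u_x}{v'_f}$ and
$f''(x)=\ip{\tilde u_x}{v''_f}$ for vectors with $\norm{\tilde u_x}\le1$ and
\begin{itemize}
\item[i)] $\norm{v'_f}^2,\norm{v''_f}^2\le m-1/8$;
\item[ii)] $\norm{v'_f}^2+\norm{v''_f}^2\le e^{3\delta}\norm{v_f}^2$; and
\item[iii)] $\norm{f'}_1,\norm{f''}_1\le3\max_{g\in\mathcal C}\norm g_1$.
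\end{itemize}
\end{proposition}

\begin{proof}
By integrality, the vectors $v_f$ have length at least $1$ and mutual distances
at least $1$. We remove members of $\mathcal C$ one at a time. Suppose that more
than $K$ of the remaining members are nonzero at some $x$. At least $K/2$ of them
have the same sign there. Apply Claim~\ref{cl:gibbs} to their vectors to obtain
$\mu$ and $a$.

We have $\norm a\ge|\ip{u_x}a|\ge1$. Two independent samples from $\mu$ differ
with probability at least $1/2$, so $\ex\norm{v-a}^2\ge1/4$ and
$\norm a^2\le m-1/4$. Since $\ex\ip a{v-a}=0$, some remaining $f$ has
$\ip a{v_f-a}\ge0$. Remove this $f$ and put $\mu_f=\mu$ and $a_f=a$. Then
\begin{equation}\label{eq:split}
\norm{a_f}^2+\norm{v_f-a_f}^2\le\norm{v_f}^2,\qquad
\max\bigl(\norm{a_f}^2,\norm{v_f-a_f}^2\bigr)\le m-1/4.
\end{equation}
Let $\mathcal C_0$ be the set that remains when the process stops.

Define a matrix on $X\times(\mathcal C\setminus\mathcal C_0)$ by
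$\Phi(x,f)=e^{-2\pi i\ip{u_x}{a_f}}-1$. Every $v$ in the support of $\mu_f$ has
$\ip{u_x}v\in\ZZ$, and so
\[ \Phi(x,f)=\ex_{v\sim\mu_f}e^{2\pi i\ip{u_x}{v-a_f}}-1
  =\sum_{j\ge1}\frac{(2\pi i)^j}{j!}
   \bigl\langle u_x^{\otimes j},\ex_{v\sim\mu_f}(v-a_f)^{\otimes j}\bigr\rangle.\]
Rescale the two sides of each tensor level using the bound
$\norm{\ex(v-a_f)^{\otimes j}}^2\le6\,j!\,t^{-j}$ from the proof of
Claim~\ref{cl:gibbs}, which is uniform in $f$. Summing over $j$ as in that proof
gives $\gnorm\Phi\le\pi\delta\le1/2$. By submultiplicativity, the matrix
\[ \Lambda=\frac1{2\pi i}\sum_{j\ge1}\frac{(-1)^{j+1}}j\,\Phi^{\circ j} \]
satisfies $\gnorm\Lambda\le\delta$. Entrywise we have
$e^{2\pi i\Lambda}=1+\Phi$, which means that
\[ f'(x)=\ip{u_x}{a_f}+\Lambda(x,f) \]
is an integer. In particular, $\Lambda$ is real. Put $f''=f-f'$.

Write $\Lambda(x,f)=\ip{p_x}{q_f}$ with $\norm{p_x}^2,\norm{q_f}^2\le\delta$, and
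set
\[ \tilde u_x=\frac{(u_x,p_x)}{\sqrt{1+\delta}},\qquad
   v'_f=\sqrt{1+\delta}\,(a_f,q_f),\qquad
   v''_f=\sqrt{1+\delta}\,(v_f-a_f,-q_f).\]
These vectors represent $f'$ and $f''$. Properties (i) and (ii) follow
from~\eqref{eq:split}, since $(1+\delta)(m-1/4+\delta)\le m-1/8$ and
$(1+\delta)(\norm{v_f}^2+2\delta)\le e^{3\delta}\norm{v_f}^2$. Finally, $f'(x)$
is an integer within $1/2$ of $\ip{u_x}{a_f}$, so $|f'(x)|\le2|\ip{u_x}{a_f}|$.
The function $x\mapsto\ip{u_x}{a_f}$ is an average of members of $\mathcal C$,
and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Start with the set of distinct nonzero columns of $A$, and with a factorization
in which $\norm{u_x}\le1$ and $\norm{v_f}\le\gamma$. In round $j=0,1,\dots$,
apply Proposition~\ref{prop:split} with $m=\gamma^2-j/8$. Set $\mathcal C_0$
aside, and pass the nonzero pieces $f',f''$ to the next round. If a piece occurs
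with several representing vectors, keep a shortest one. The vector of a nonzero
piece has length at least $1$, so there are at most $8\gamma^2$ rounds.

Follow the pieces of one column of $A$, counted with multiplicity. By (ii), the
vectors of those present in round $j$ have total squared length at most
$e^{3\delta j}\gamma^2\le2\gamma^2$. So there are at most $2\gamma^2$ of them.
Let $A_{ij}$ be the matrix whose column $y$ is the $i$th piece of column $y$ set
aside in round $j$, or zero if there is no such piece. Then $A=\sum A_{ij}$, with
at most $16\gamma^4$ terms, and:
\begin{itemize}
\item $\gnorm{A_{ij}}\le\gamma$;
\item after deleting duplicate columns, the rows of $A_{ij}$ have degree at most
$K$;
\item the largest $\ell_1$ norm of a column of $A_{ij}$ is at most
$3^{8\gamma^2}$ times that of $A$.
\end{itemize}

Delete the duplicate columns of $A_{ij}$, so that its rows have $\ell_1$ norm at
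most $\gamma K$, and apply the same decomposition with rows and columns
exchanged. In each resulting matrix, the rows have degree at most
$3^{8\gamma^2}\gamma K$. After deleting duplicate rows, the columns have degree
at most $K$. Restoring the deleted columns gives the required decomposition of
$A$.
\end{proof}

\section{Proof of the norm reduction lemma}\label{sec:reduce}

Let $A$ be as in Lemma~\ref{lem:reduce}. Fix a factorization
$A(x,y)=\ip{u_x}{v_y}$ with $\norm{u_x}^2,\norm{v_y}^2\le\gamma$, and put
\[ \theta=2^{-11}\gamma^{-6},\qquad M=2^{23}\gamma^{12}.\]
For a row $x$ and a nonempty set $S\subseteq N(x)$, define
\[ a(x,S)=\ex_{y\in S}\,\sgn(A(x,y))\,v_y .\]
Integrality gives $\ip{u_x}{a(x,S)}\ge1$. If $a(x,S)$ has length at least $1$,
then many vectors $v_y$ have a component of constant size in its direction.
Otherwise $u_x$ has such a component. We shall organize these components and then
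remove them.

\begin{claim}\label{cl:mean}
Let $(w_y)_{y\in S_0}$ be a nonempty finite family with $\norm{w_y}^2\le\gamma$
whose mean has length at least $\alpha>0$. There is $S\subseteq S_0$ with
$|S|\ge\alpha^2|S_0|/\gamma$ such that $a=\ex_{y\in S}w_y$ satisfies
$\norm a\ge\alpha$ and
\[ \norm{w_y-a/2}^2\le\norm{w_y}^2-\alpha^2/4\qquad\text{for all }y\in S.\]
\end{claim}

\begin{proof}
Choose a nonempty $S$ maximizing $|S|\,\norm{\ex_{y\in S}w_y}^2$, and let
$s=|S|$. Then $s\norm a^2\ge\alpha^2|S_0|$, which gives the bounds on $s$ and
$\norm a$. For $y\in S$, comparison with $S\setminus\{y\}$ gives
$\norm{sa-w_y}^2\le s(s-1)\norm a^2$; this also holds when $s=1$. Expanding, we
find $\ip a{w_y}\ge\norm a^2/2$, and the last assertion follows.
\end{proof}

The next claim is proved by repeatedly subtracting averages, in the spirit
of~\cite{GH}. The estimate for the accumulated error is a variant of the
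noncommutative union bound~\cite{Sen}.

\begin{claim}\label{cl:cover}
Consider a submatrix of $A$ in which every row has degree at most $d$. There are
sets $S_1,\dots,S_m$ of its columns, each contained in the neighbourhood of a
row, such that every column lies in at most $16\gamma^2$ of the sets, and every
row of degree greater than $d/2$ has at least $\theta d$ neighbours in one of
them.
\end{claim}

\begin{proof}
All degrees and neighbourhoods are taken in the submatrix. We maintain vectors
$r_y$, initially equal to $v_y$. Step $j$ chooses a set $S_j$ and signs
$s_j\in\{-1,1\}^{S_j}$. It then replaces $r_y$ by $r_y-s_j(y)a_j/2$ for
$y\in S_j$, where $a_j=\ex_{y\in S_j}s_j(y)r_y$. We shall ensure that
$|S_j|\ge d/(16\gamma^2)$, and that $\norm{r_y}^2$ falls by at least
$1/(16\gamma)$ for every $y\in S_j$. Hence no column is used more than
$16\gamma^2$ times, and the process must stop.

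Suppose that after $m$ steps some row $x$ of degree greater than $d/2$ has
$n_j=|N(x)\cap S_j|<\theta d$ for all $j\le m$. It suffices to show that another
step is possible. Let $f_j$ be the vector $(\ip{u_x}{r_y})_y$ after $j$ steps, so
that $f_0$ is row $x$. Let $Q_j$ be the orthogonal projection onto the line
spanned by $s_j$, extended by zero. Then $f_j=(I-Q_j/2)f_{j-1}$, so the errors
$e_j=f_0-f_j$ satisfy
\[ e_j=(I-Q_j)e_{j-1}+\tfrac12Q_j(e_{j-1}+f_0).\]
It follows that $\norm{e_j}^2\le\norm{e_{j-1}}^2+\frac12\norm{Q_jf_0}^2$. Now
$\norm{Q_jf_0}^2\le\gamma^2n_j^2/|S_j|\le16\gamma^4\theta n_j$ and
$\sum_jn_j\le16\gamma^2d$. Therefore
\[ \norm{e_m}^2\le128\gamma^6\theta d=d/16.\]

At most $d/4$ entries of $e_m$ exceed $1/2$ in absolute value. So the set $S_0$
of $y\in N(x)$ with $|\ip{u_x}{r_y}|\ge1/2$ has more than $d/4$ elements. For
$y\in S_0$, put $s_{m+1}(y)=\sgn\ip{u_x}{r_y}$. The mean of the vectors
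$s_{m+1}(y)r_y$ over $S_0$ has length at least $\alpha=1/(2\sqrt\gamma)$, and
Claim~\ref{cl:mean} provides a suitable $S_{m+1}\subseteq S_0$.
\end{proof}

Call a rectangle $X'\times Y'$ \emph{row-clustered} if $X'$ can be partitioned
into nonempty \emph{clusters} $T_c$, each lying within distance $2$ of some
vertex $z_c$ in the graph of $A$, and there are orthogonal projections $P_c$ of
rank at most $M$ with
\begin{equation}\label{eq:clustered}
\norm{P_cu_x}^2\ge\frac14\quad(x\in T_c),\qquad
\sum_c\norm{P_cv_y}^2\le M\quad(y\in Y').
\end{equation}
\emph{Column-clustered} rectangles are defined by exchanging rows and columns.

\begin{proposition}\label{prop:cluster}
The support of $A$ is covered by $O(\log n)$ pairwise disjoint rectangles, each
of which is row-clustered or column-clustered.
\end{proposition}

\begin{proof}
Suppose that every row of $A_{X'\times Y'}$ has degree at most $d$. We remove a
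set of columns and then a set of rows, each forming a clustered rectangle, so
that the remaining rows have degree at most $d/2$. Starting from $d=n$ and
repeating until $d<1$ proves the proposition.

\emph{Removing columns.} Suppose that there are $x\in X'$ and a set
$S_0\subseteq N(x)$ of remaining columns with $|S_0|\ge\theta d$ and
$\norm{a(x,S_0)}\ge1$. Claim~\ref{cl:mean} with $\alpha=1$ gives $S\subseteq S_0$
with $|S|\ge\theta d/\gamma$. Remove $S$ and make it a cluster, whose projection
$P$ is onto the line through $a=a(x,S)$. For $y\in S$, the squared distance from
$v_y$ to this line is at most $\norm{v_y}^2-1/4$, so $\norm{Pv_y}^2\ge1/4$. Since
$\norm a\ge1$, every $x'\in X'$ satisfies
\[ \norm{Pu_{x'}}^2\le\ip{u_{x'}}a^2
   \le\frac\gamma{\theta d}\sum_{y\in S}A(x',y)^2 .\]
Repeat this for as long as possible, and let $Y''$ be the set of columns left.
The clusters are disjoint, so the right-hand sides above sum to at most
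$\gamma^3/\theta\le M$. Thus $X'\times(Y'\setminus Y'')$ is column-clustered.

\emph{Removing rows.} Apply Claim~\ref{cl:cover} to $A_{X'\times Y''}$. Assign
each row with more than $d/2$ neighbours in $Y''$ to a set $S_c$ that contains at
least $\theta d$ of them, and let $T_c$ be the set of rows assigned to $S_c$.
These rows are within distance $2$ of a row whose neighbourhood contains $S_c$.
It remains to construct the projections.

Let $\Sigma=d^{-1}\sum_{y\in Y''}v_yv_y^{\mathsf T}$, and let $\Pi$ project onto
its eigenspaces with eigenvalue at most $16\gamma^2$. For $x\in X'$ we have
$\ip{\Sigma u_x}{u_x}=d^{-1}\sum_{y\in Y''}A(x,y)^2\le\gamma^2$, and so
\begin{equation}\label{eq:Pi}
\norm{u_x-\Pi u_x}\le1/4.
\end{equation}
Put $\Sigma_c=d^{-1}\sum_{y\in S_c}(\Pi v_y)(\Pi v_y)^{\mathsf T}$. Then
\[ \tr\Sigma_c\le\gamma,\qquad
   \sum_c\Sigma_c\preceq16\gamma^2\,\Pi\Sigma\Pi\preceq256\gamma^4I.\]
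Let $P_c$ project onto the eigenspaces of $\Sigma_c$ with eigenvalue greater than
$\lambda=\theta/(16\gamma)$. Its rank is at most $\gamma/\lambda\le M$. Since
$P_c\preceq\Sigma_c/\lambda$, every column $y$ satisfies
$\sum_c\norm{P_cv_y}^2\le256\gamma^5/\lambda=M$.

Finally, let $x\in T_c$ and $a=a(x,N(x)\cap S_c)$. No further columns could be
removed, so $\norm a<1$. From $\ip{u_x}a\ge1$ and~\eqref{eq:Pi} we get
$\ip{u_x}{\Pi a}\ge3/4$. For $z=(I-P_c)u_x$, Cauchy--Schwarz gives
\[ \ip z{\Pi a}^2\le\frac1{\theta d}\sum_{y\in S_c}\ip z{\Pi v_y}^2
   =\frac{\ip{\Sigma_cz}z}\theta\le\frac{\lambda\gamma}\theta=\frac1{16}.\]
Hence $\ip{P_cu_x}{\Pi a}\ge1/2$, and so $\norm{P_cu_x}\ge1/2$. After discarding
the empty sets $T_c$, this shows that $(\bigcup_cT_c)\times Y''$ is
row-clustered.
\end{proof}

To finish, we subdivide a clustered rectangle until the sum
in~\eqref{eq:clustered} becomes negligible or the clusters become isolated from
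one another. The subdivision is a weighted form of the prefix search familiar
from protocols with an equality oracle.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
By Proposition~\ref{prop:cluster} and symmetry, it suffices to treat one
row-clustered rectangle $X'\times Y'$, with each row and column meeting
$O(\gamma^{13}\log n)$ subrectangles. For $x\in T_c$, write
$A(x,y)=B(x,y)+E(x,y)$, where
\[ B(x,y)=\ip{P_cu_x}{P_cv_y},\qquad E(x,y)=\ip{(I-P_c)u_x}{v_y}.\]
By~\eqref{eq:clustered}, $\gnorm E\le\sqrt{(\gamma-1/4)\gamma}\le\gamma-1/8$.

Say that two clusters conflict if some column has a neighbour in both. The
cluster $T_c$, and each cluster in conflict with it, contains a row within
distance $4$ of $z_c$. So $T_c$ has fewer than $n$ conflicts. We may therefore
label the clusters greedily by binary words of length $\ell=\lceil\log n\rceil$
so that conflicting clusters have different labels. For a word $\omega$ of length
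at most $\ell$, let $C_\omega$ be the set of indices $c$ whose label begins with
$\omega$, and let $X_\omega=\bigcup_{c\in C_\omega}T_c$. Call $\omega$
\emph{heavy} for $y$ if
\[ \sum_{c\in C_\omega}\norm{P_cv_y}^2>\frac1{256\gamma}.\]
At most $256\gamma M$ words of each length are heavy for a given $y\in Y'$.

Let $Y_\omega$ be the set of $y\in Y'$ for which $\omega$ is not heavy but all
its proper prefixes are. For $\omega$ of length $\ell$, let $Z_\omega$ be the set
of $y\in Y'$ for which $\omega$ is heavy. The rectangles $X_\omega\times Y_\omega$
and $X_\omega\times Z_\omega$ partition $X'\times Y'$: a pair $(x,y)$ is placed
according to the first prefix of the label of $x$'s cluster that is not heavy for
$y$, if there is one. A row meets at most $\ell+2$ of these rectangles. If
$y\in Y_\omega$, then $\omega$ is empty or extends a heavy word by one letter. So
a column meets $O(\ell\gamma M)=O(\gamma^{13}\log n)$ of them.

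On $X_\omega\times Y_\omega$, factor $B$ through the orthogonal direct sum of the
ranges of the $P_c$ with $c\in C_\omega$. A row $x\in T_c$ receives the vector
$P_cu_x$ in summand $c$, of length at most $\sqrt\gamma$. A column $y$ receives
$(P_cv_y)_{c\in C_\omega}$, of length at most $1/(16\sqrt\gamma)$. So $B$ has
norm at most $1/16$ on this rectangle, which is therefore of type (i).

Replace each $X_\omega\times Z_\omega$ by the rectangles
$T_c\times(N(T_c)\cap Z_\omega)$ with $c\in C_\omega$. They contain all its
nonzero entries. No two share a row or a column, because clusters with the same
label do not conflict. Each lies within distance $3$ of $z_c$, so it has at most
$n$ rows and columns in total. On each of them $B$ has rank at most $M$. These
rectangles are therefore of type (ii).
\end{proof}

\section{Proof of the rounding lemma}\label{sec:round}

We sample $k$ rows and $k$ columns, where $k$ is chosen so that the singular
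values of order $1/k$ carry little mass. A pigeonhole argument of this kind, for
Fourier coefficients, was used by Green and Konyagin~\cite{GK}. At such a scale
the sample has small minors, and integrality forces many relations among its
columns.

\begin{claim}\label{cl:det}
Let $W$ be a finite integer matrix and put $\Delta=\log\det(I+W^{\mathsf T}W)$.
Then $\rank W\le\Delta$, and at most $3\Delta/2$ columns of $W$ fail to be
integer combinations of the other columns.
\end{claim}

\begin{proof}
The number $2^\Delta$ is the sum of the Gram determinants of all sets of columns,
the empty set contributing $1$. These determinants are nonnegative integers, and
they are positive for independent sets. Counting the subsets of a basis gives
$\rank W\le\Delta$.

Among the exceptional columns, choose a basis of their real span. It has at most
$\Delta$ elements and generates a lattice of covolume at most $2^{\Delta/2}$ in
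that span. Add the other exceptional columns one at a time. Each strictly
enlarges the lattice, so it divides the covolume by at least $2$. A lattice of
integer vectors has covolume at least $1$, so at most $\Delta/2$ columns are
added.
\end{proof}

For the rows we use a standard fact about leverage scores; compare~\cite{CLM}.

\begin{claim}\label{cl:leverage}
In a finite real matrix $G$, all but at most $2\rank G$ rows are combinations of
the other rows with a coefficient vector of length at most $1$.
\end{claim}

\begin{proof}
Let $P$ be the orthogonal projection onto the column space. Since
$\tr P=\rank G$, all but at most $2\rank G$ indices $i$ have $P_{ii}\le1/2$. For
such $i$, the identity $PG=G$ expresses row $i$ in terms of the others with
coefficients $P_{ij}/(1-P_{ii})$. Their squares sum to $P_{ii}/(1-P_{ii})\le1$.
\end{proof}

\begin{proposition}\label{prop:most}
Under the hypotheses of Lemma~\ref{lem:round}, some rectangle $R$ containing at
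least $5/6$ of the rows and at least $5/6$ of the columns carries an integer
matrix $H$ satisfying~\eqref{eq:good}.
\end{proposition}

\begin{proof}
We may assume that $X$ and $Y$ are nonempty. Put $\eta=1/2000$.

\emph{Choosing the scale.} Let $s_i$ be the singular values of $A/\sqrt{|X||Y|}$.
This matrix is a product of two matrices of Frobenius norm at most $\sqrt\gamma$,
so $\sum_is_i\le\gamma$. Write $E(x,y)=\ip{u_x}{v_y}$ with
$\norm{u_x}^2,\norm{v_y}^2\le\beta$. Let $t_i$ be the eigenvalues of
$\Sigma=\Sigma_X+\Sigma_Y$, where $\Sigma_X=\ex_xu_xu_x^{\mathsf T}$ and
$\Sigma_Y=\ex_yv_yv_y^{\mathsf T}$. Then $\sum_it_i\le2\gamma$.

For $z>0$ we have $z^{-1}\log(1+z^2)=O(\min(z,z^{-1/2}))$, and hence
$\sum_{j\in\ZZ}2^{-j}\log(1+4^jz^2)=O(z)$. Sum this over all $z=s_i$ and $z=t_i$.
It follows that among the first $O(\gamma)$ powers of two above $r/\eta$ there is
one, say $k\le2^{O(\gamma)}r$, with
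\begin{equation}\label{eq:scale}
\sum_i\log(1+k^2s_i^2)+\sum_i\log(1+k^2t_i^2)\le\eta k.
\end{equation}

Let $Q$ project onto the eigenspaces of $\Sigma$ with eigenvalue at most $1/k$.
Put $E'(x,y)=\ip{Qu_x}{Qv_y}$ and $B'=A-E'$, so that $\gnorm{E'}\le\beta$. Since
$\log(1+z)\ge\min(z,1)$, the bound~\eqref{eq:scale} shows that at most $\eta k$
of the $t_i$ exceed $1/k$, and that the squares of the others sum to at most
$\eta/k$. Therefore
\begin{equation}\label{eq:tail}
\rank B'\le2\eta k,\qquad
\ex_{x,y}E'(x,y)^2=\tr(Q\Sigma_XQ\Sigma_YQ)\le\tr\bigl((Q\Sigma Q)^2\bigr)
\le\frac\eta k.
\end{equation}

\emph{Sampling.} Choose $x_1,\dots,x_k\in X$ and $y_1,\dots,y_k\in Y$ uniformly
and independently, and let $W=(A(x_i,y_j))_{i,j\le k}$. Let $e_j$ be the $j$th
elementary symmetric function of the numbers $s_i^2$. By Cauchy--Binet, the
squares of the $j\times j$ minors of $A$ sum to $(|X||Y|)^je_j$. So each
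$j\times j$ minor of $W$ has expected square $(j!)^2e_j$, and
\[ \ex\det(I+W^{\mathsf T}W)=\sum_j\binom kj^2(j!)^2e_j\le\prod_i(1+k^2s_i^2).\]
By Jensen's inequality and~\eqref{eq:scale}, the quantity $\Delta$ of
Claim~\ref{cl:det} has $\ex\Delta\le\eta k$.

For $x\in X$, let $g(x)$ be row $x$ of $B'$ followed by the entries
$A(x,y_1),\dots,A(x,y_{k-1})$. Call $x$ \emph{typical} if
\begin{equation}\label{eq:row}
g(x)=\sum_{i<k}\alpha_i(x)g(x_i)\quad\text{for some reals with}\quad
\sum_{i<k}\alpha_i(x)^2\le1.
\end{equation}
Call $y\in Y$ \emph{typical} if $\sum_{i<k}E'(x_i,y)^2\le1/256$ and there are
integers $m_j(y)$ with
\begin{equation}\label{eq:col}
A(x_i,y)=\sum_{j<k}m_j(y)A(x_i,y_j)\qquad\text{for all }i<k.
\end{equation}
These definitions do not involve $x_k$ or $y_k$.

The matrix with rows $g(x_1),\dots,g(x_k)$ has rank at most $2\eta k+\Delta$. By
Claim~\ref{cl:leverage} and the symmetry among the $x_i$, the row $x_k$ is
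atypical with probability at most $6\eta$. By Claim~\ref{cl:det} and the symmetry
among the $y_j$, the column $y_k$ fails~\eqref{eq:col} with probability at most
$3\eta/2$. By~\eqref{eq:tail} and Markov's inequality, it fails the other
condition with probability at most $256\eta$. These probabilities sum to less
than $1/6$. We can therefore fix the first $k-1$ sampled rows and columns so that
at least $5/6$ of all rows and at least $5/6$ of all columns are typical. Let $R$
be the rectangle they form.

\emph{The integer matrix.} On $R$, define
\[ H(x,y)=\sum_{j<k}m_j(y)A(x,y_j).\]
This is an integer matrix of rank less than $k$. Using first the last $k-1$
coordinates of~\eqref{eq:row}, then~\eqref{eq:col}, and then the other
coordinates of~\eqref{eq:row}, we obtain
\[ H(x,y)=\sum_{i<k}\alpha_i(x)A(x_i,y)=B'(x,y)+\sum_{i<k}\alpha_i(x)E'(x_i,y).\]
The last sum is the inner product of a vector of length at most $1$, depending on
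$x$, with a vector of length at most $1/16$, depending on $y$. Hence
$\gnorm{A_R-H}\le\gnorm{E'}+1/16\le\beta+1/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a rectangle \emph{good} if it carries an integer matrix
satisfying~\eqref{eq:good}. Subrectangles of good rectangles are good. Let
$\mathcal P(\epsilon,N)$ be the following statement: from every rectangle
$X'\times Y'$ one can delete at most $\epsilon|X'|$ rows and $\epsilon|Y'|$
columns so that the rest is partitioned into at most $N$ good rectangles. The
hypotheses of the lemma pass to submatrices, so Proposition~\ref{prop:most} gives
$\mathcal P(1/6,1)$.

We claim that $\mathcal P(\epsilon,N)$ implies $\mathcal P(3\epsilon^2,5N)$.
Apply $\mathcal P(\epsilon,N)$ to $X'\times Y'$, and let $X_0$ and $Y_0$ be the
deleted sets. What is left uncovered consists of the strips $X_0\times Y'$ and
$(X'\setminus X_0)\times Y_0$. Apply $\mathcal P(\epsilon,N)$ to $X_0\times Y'$,
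and then to $X_0\times Y_1$, where $Y_1$ is the set of columns just deleted. This
covers the first strip apart from at most $2\epsilon^2|X'|$ rows and
$\epsilon^2|Y'|$ columns. Symmetrically, two applications cover the second strip
apart from at most $\epsilon^2|X'|$ rows and $2\epsilon^2|Y'|$ columns. Deleting
these exceptional rows and columns from all the rectangles obtained proves the
claim.

By induction, $\mathcal P(\frac132^{-2^j},5^j)$ holds for every $j\ge0$. Take
$j=\lceil\log\log n\rceil$. The first parameter is then less than $1/n$, so
nothing is deleted, and $5^j\le5\log^3n$.
\end{proof}

\section{Measurable Schur multipliers}

Let $(X,\mu)$ and $(Y,\nu)$ be standard $\sigma$-finite measure spaces. For
$P\in L^\infty(X\times Y)$, let $\mnorm P$ be the least constant such that
multiplying a kernel in $L^2(X\times Y)$ by $P$ increases the norm of its
integral operator by at most that factor. A measurable function is \emph{blocky}
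if it agrees almost everywhere with the indicator of a countable union of
measurable rectangles with pairwise disjoint row sets and pairwise disjoint
column sets. Such functions are contractive idempotents.

\begin{theorem}\label{thm:measurable}
Let $\gamma\ge2$, and let $P\in L^\infty(X\times Y)$ satisfy $P^2=P$ and
$\mnorm P\le\gamma$. Then $P$ agrees almost everywhere with a signed sum of
$2^{O(\gamma\log\gamma)}$ blocky measurable functions.
\end{theorem}

\begin{proof}
We use the following reduction, established in the proof
of~\cite[Theorem~6.1]{BGHJN}. Up to null sets, $X$ and $Y$ have countable
measurable partitions $(X_i)$ and $(Y_j)$ such that $P=A(i,j)$ almost everywhere
on $X_i\times Y_j$, for a boolean matrix $A$ with $\gnorm A\le\gamma$. Decompose
$A$ by Theorem~\ref{thm:main}. Each blocky matrix $B$ in the decomposition gives
a blocky measurable function, equal to $B(i,j)$ on $X_i\times Y_j$, and the
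corresponding signed sum is $P$.
\end{proof}

\end{document}
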